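\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Eh}{\mathbb{E}_{\mathbf{h}}}
\newcommand{\Ph}{\mathbb{P}_{\mathbf{h}}}

\title[Convexity and the REM in a random field]{A convexity approach to the Random Energy Model \\ in a random magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spin glasses, Random Energy Model, extremal processes}
\subjclass[2020]{60G70, 82B44}

\begin{document}

\begin{abstract}
Arguin and Kistler determined the free energy and the extremal process of the Random Energy Model in a random magnetic field. They used large deviations for the first, and a central limit theorem at a size-dependent saddle point for the second. We give short proofs that use neither. The free energy comes from a single moment of order $p>1$ of the partition function. The Poisson limit of the extremal energies then follows from the free energy, because the expected number of energies above a level is log-convex up to a Gaussian factor. A separate computation recovers the closed form of the recentering. We also obtain the limiting Gibbs weights and overlap distribution. The field is only assumed to be integrable.
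\end{abstract}

\maketitle

\section{Introduction and main results}

The Random Energy Model (REM) in a random magnetic field assigns to a configuration $\sigma\in\Sigma_N:=\{-1,+1\}^N$ the energy
\begin{equation}
H_N(\sigma)=X_N(\sigma)+Y_N(\sigma),\qquad Y_N(\sigma):=\sum_{i=1}^N h_i\sigma_i\ .
\end{equation}
Here the $X_N(\sigma)$ are independent Gaussians with mean $0$ and variance $N$, and the field $\h=(h_i,i\geq 1)$ is an IID sequence independent of them. Our only assumption on its law is $\E|h_1|<\infty$. The partition function and the free energy are
$$
Z_N(\beta):=\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)},\qquad f_N(\beta):=\frac1N\log Z_N(\beta)\ .
$$

The model was solved in the physics literature by de Oliveira Filho, da Costa and Yokoi \cite{OCY}, and rigorously by Arguin and Kistler \cite{AK} when $h_1$ has all exponential moments. The four statements of this section are those of \cite{AK}, with the same numbering. Our purpose is to prove them more simply, without computing the entropy of the energy levels.

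We begin with the free energy.

\begin{thm}
\label{thm: free}
The equation
\begin{equation}
\label{eqn: beta c}
\frac{\beta_c^2}{2}=\log 2+\E[\log\cosh\beta_ch_1]-\beta_c\,\E[h_1\tanh\beta_ch_1]
\end{equation}
has a unique positive solution. Set $E_{\max}:=\beta_c+\E[h_1\tanh\beta_ch_1]$. Then for every $\beta>0$, $\prob$-almost surely,
$$
\lim_{N\to\infty}f_N(\beta)=
\begin{cases}
\log 2+\frac{\beta^2}{2}+\E[\log\cosh\beta h_1] &\text{if $\beta\leq\beta_c$,}\\
\beta E_{\max} &\text{if $\beta\geq\beta_c$.}
\end{cases}
$$
\end{thm}

The proof in \cite{AK} establishes a large deviation principle for $Y_N/N$, counts the configurations in each energy window by Varadhan's lemma and a second moment estimate, sums over the windows, and solves the resulting variational problem. The extensions to the Generalized REM by Arguin and Persechino \cite{AP} and by Manai and Warzel \cite{MW} also go through large deviations; the latter already covers integrable fields.

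It is observed in \cite{AK} that a power $m\leq 1$ of $Z_N$ gives the sharp upper bound at once, and that no comparably quick lower bound was known to the authors. A power $p>1$ supplies one. Conditionally on the field, it shows that $Z_N(\beta)$ stays within a factor $2$ of its mean for all $\beta<\beta_c$, and convexity in $\beta$ then settles $\beta\geq\beta_c$. Both devices are borrowed from related models. Moments of order slightly above one were used by Kahane and Peyri\`ere \cite{KP} for multiplicative cascades, and in \cite{BBM,KK} for sums of random exponentials. The passage to low temperature is that of Buffet, Patrick and Pul\'e \cite{BPP} for polymers on trees.

The next theorem describes the highest energies up to $o(1)$.

\begin{thm}
\label{thm: extremal}
There are an explicit deterministic constant $C>0$ and a recentering
$$
r_N=c_1(N,\h)\,N-c_2(N,\h)\log N
$$
with the following properties for $\prob$-almost every $\h$. Conditionally on $\h$, the point process $(H_N(\sigma)-r_N,\ \sigma\in\Sigma_N)$ converges in law to the Poisson process on $\R$ of intensity $Ce^{-\beta_cz}dz$, and
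$$
c_1(N,\h)\to E_{\max},\qquad c_2(N,\h)\to\frac{1}{2\beta_c}\ .
$$
\end{thm}

Earlier proofs of such statements evaluate the mean number of high energies up to a factor $1+o(1)$. Bovier and Klimovsky \cite{BK} do so for a constant field by counting configurations of given magnetization. Arguin and Kistler optimize a Legendre transform at each $N$, prove that the optimizers converge, and apply a central limit theorem under a tilted measure. Concetti and Franchini \cite{CF} use sharp large deviations for a related model, in which a random thinning takes the place of $X_N$.

The main point of this note is that Theorem \ref{thm: extremal} follows from Theorem \ref{thm: free} without such an evaluation. Let $T_N(x)$ be the expected number of energies above $x$, given the field. As is customary in extreme value theory, we recenter at a quantile: $T_N(r_N)=1/2$. By Markov's inequality, the graph of $\log T_N$ lies below a line of slope $-\beta_c$. By Theorem \ref{thm: free}, it comes within $o(N)$ of this line at $r_N$. Since its second derivative is at least $-1/N$, its slope near $r_N$ must be $-\beta_c+o(1)$, or else it would cross the line. This is the exponential intensity. The curvature bound is a classical property of Gaussian convolutions, and controlling a slope by the distance to an upper bound is familiar from Hamilton's gradient estimate for the heat equation \cite{Ham}. We have not seen the argument applied to extremal processes.

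The theorem does not determine $c_1$, $c_2$ and $C$, since terms of order $o(N)$ can be absorbed in $c_1N$. The particular values constructed in the proof in \cite{AK} are recovered in Proposition \ref{prop: closed}. That computation is the only place where a central limit theorem appears, and nothing else depends on it.

Finally, define the Gibbs weights and the overlap by
$$
G_{\beta,N}(\sigma):=\frac{e^{\beta H_N(\sigma)}}{Z_N(\beta)},\qquad R_N(\sigma,\sigma'):=\frac1N\sum_{i=1}^N\sigma_i\sigma_i'\ .
$$
The last two statements express one-step replica symmetry breaking. We prove them conditionally on almost every $\h$; the averaged versions follow by dominated convergence.

\begin{thm}
\label{thm: gibbs}
If $\beta>\beta_c$, the decreasing rearrangement of $(G_{\beta,N}(\sigma),\sigma\in\Sigma_N)$, completed by zeros, converges in law in $\ell^1$ to the Poisson--Dirichlet distribution of parameter $\beta_c/\beta$.
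\end{thm}

\begin{cor}
\label{cor: overlap}
If $\beta>\beta_c$ and $q:=\E[\tanh^2\beta_ch_1]$, then, weakly,
$$
\E\, G_{\beta,N}^{\times2}\{R_N(\sigma,\sigma')\in\cdot\,\}\to\frac{\beta_c}{\beta}\,\delta_q+\Big(1-\frac{\beta_c}{\beta}\Big)\delta_1\ .
$$
\end{cor}

We write $\Ph$ and $\Eh$ for probability and expectation given $\h$. Under $\Ph$ the energies $H_N(\sigma)$ are independent Gaussians of mean $Y_N(\sigma)$ and variance $N$. Error terms, and the meaning of ``$N$ large'', may depend on $\h$.

\section{Proof of Theorem \ref{thm: free}}

For $t>0$, let $\psi_N(t):=\frac1N\sum_{i\leq N}\log\cosh th_i$ and $\psi(t):=\E[\log\cosh th_1]$, and put
\begin{equation}
\Lambda_N(t):=\frac1N\log\Eh Z_N(t)=\log2+\frac{t^2}{2}+\psi_N(t),\qquad
\Lambda(t):=\log2+\frac{t^2}{2}+\psi(t)\ .
\end{equation}
The first two derivatives of $t\mapsto\log\cosh th$ are $h\tanh th\in[0,|h|]$ and $h^2/\cosh^2th\in[0,t^{-2}]$. Hence we may differentiate under the expectation, and $\Lambda$ is $C^2$ on $(0,\infty)$ with $\Lambda''\geq1$. For almost every $\h$,
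\begin{equation}
\label{eqn: LLN}
\Lambda_N(t)\to\Lambda(t)\qquad\text{for all $t>0$.}
\end{equation}
This is the strong law of large numbers for rational $t$, and it extends to all $t$ because $\Lambda_N$ is monotone and $\Lambda$ is continuous. From now on we fix such an $\h$.

The function $s(t):=\Lambda(t)-t\Lambda'(t)$ satisfies $s(0+)=\log 2$ and $s'(t)=-t\Lambda''(t)\leq-t$, so it has exactly one positive zero. This zero is $\beta_c$, as \eqref{eqn: beta c} reads $s(\beta_c)=0$. Since $(\Lambda(t)/t)'=-s(t)/t^2$, we get
\begin{equation}
\label{eqn: critical}
\frac{\Lambda(t)}{t}\ \text{ is strictly decreasing on $(0,\beta_c]$},\qquad
\frac{\Lambda(\beta_c)}{\beta_c}=\Lambda'(\beta_c)=E_{\max}\ .
\end{equation}

The probabilistic input is the following elementary form of Rosenthal's inequality \cite{Ros}.

\begin{lem}
\label{lem: moment}
If $Z=\sum_jw_j$ is a finite sum of independent nonnegative random variables and $1<p\leq2$, then
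$$
\E[Z^p]\leq(\E Z)^p+\sum_j\E[w_j^p]\ .
$$
\end{lem}

\begin{proof}
The function $x\mapsto x^{p-1}$ is subadditive, so
$$
Z^p=\sum_jw_jZ^{p-1}\leq\sum_jw_j(Z-w_j)^{p-1}+\sum_jw_j^p\ .
$$
By independence and Jensen's inequality, $\E[w_j(Z-w_j)^{p-1}]\leq\E[w_j]\,(\E Z)^{p-1}$. Summing over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free}]
It is enough to prove the convergence $\Ph$-almost surely.

Suppose that $\beta<\beta_c$. Choose $p\in(1,2]$ with $p\beta\leq\beta_c$, and let $U_N:=Z_N(\beta)/\Eh Z_N(\beta)$. Since $\Eh U_N=1$, Lemma \ref{lem: moment} gives
$$
\Eh\big[U_N^p-1-p(U_N-1)\big]\leq\frac{\Eh Z_N(p\beta)}{(\Eh Z_N(\beta))^p}=e^{N(\Lambda_N(p\beta)-p\Lambda_N(\beta))}\ .
$$
The right side is summable in $N$, because $\Lambda(p\beta)<p\Lambda(\beta)$ by \eqref{eqn: critical}. The function $u^p-1-p(u-1)$ is strictly convex on $[0,\infty)$ with minimum $0$ at $u=1$, so it is bounded below by a positive constant outside $(1/2,2)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $1/2<U_N<2$ for $N$ large. Thus $f_N(\beta)\to\Lambda(\beta)$.

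Suppose that $\beta\geq\beta_c$, and take rationals $0<a<b<\beta_c$. The function $f_N$ is convex, and $Z_N(\beta)^{1/\beta}\leq Z_N(b)^{1/b}$. Therefore
$$
f_N(b)+(\beta-b)\,\frac{f_N(b)-f_N(a)}{b-a}\ \leq\ f_N(\beta)\ \leq\ \frac{\beta}{b}\,f_N(b)\ .
$$
Let $N\to\infty$ and then $a,b\uparrow\beta_c$. By the first case, the two bounds tend to $\Lambda(\beta_c)+(\beta-\beta_c)\Lambda'(\beta_c)$ and $\beta\Lambda(\beta_c)/\beta_c$. Both are equal to $\beta E_{\max}$ by \eqref{eqn: critical}.
\end{proof}

Since $f_N(\beta)-\log2\leq\frac{\beta}{N}\max_\sigma H_N(\sigma)\leq f_N(\beta)$, taking $\beta$ arbitrarily large yields the ground state energy:
\begin{equation}
\label{eqn: max}
\frac1N\max_{\sigma\in\Sigma_N}H_N(\sigma)\to E_{\max}\qquad\text{$\Ph$-a.s.}
\end{equation}

\section{Proof of Theorem \ref{thm: extremal}}

We use two properties of the function
$$
T_N(x):=\sum_{\sigma\in\Sigma_N}\Ph\big(H_N(\sigma)>x\big)
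=\sum_{\sigma\in\Sigma_N}\int_0^\infty e^{-(x+y-Y_N(\sigma))^2/2N}\frac{dy}{\sqrt{2\pi N}}\ .
$$
The first is Markov's inequality:
\begin{equation}
\label{eqn: markov}
\log T_N(x)\leq N\Lambda_N(\beta_c)-\beta_cx\qquad\text{for all $x\in\R$.}
\end{equation}
For the second, expand the square. This writes $e^{x^2/2N}T_N(x)$ as a mixture, with positive weights, of the exponentials $x\mapsto e^{x(Y_N(\sigma)-y)/N}$. By H\"older's inequality,
\begin{equation}
\label{eqn: convex}
x\mapsto\log T_N(x)+\frac{x^2}{2N}\quad\text{is convex.}
\end{equation}
These two facts determine the shape of $T_N$ around any sequence $(r_N)$ such that
\begin{equation}
\label{eqn: admissible}
\frac{r_N}{N}\to E_{\max}\qquad\text{and}\qquad T_N(r_N)\to\tau\in(0,\infty)\ .
\end{equation}

\begin{lem}
\label{lem: shape}
Assume \eqref{eqn: admissible}, and define $u_N$ by
$$
T_N(r_N+z)=T_N(r_N)\,e^{-\beta_cz+u_N(z)}\ .
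$$
Then $u_N(z)\to0$ for every $z\in\R$. Moreover, for every $\delta>0$ and $N$ large, $u_N(z)\leq\delta|z|$ on all of $\R$.
\end{lem}

\begin{proof}
By \eqref{eqn: markov}, and because $\Lambda_N(\beta_c)\to\beta_cE_{\max}$,
$$
\sup_{z\in\R}u_N(z)\leq N\Lambda_N(\beta_c)-\beta_cr_N-\log T_N(r_N)=o(N)\ .
$$
Fix $\delta>0$ and take $N$ so large that $\sup u_N\leq\delta^2N/2$. The function $g(z):=u_N(z)+z^2/2N$ is convex by \eqref{eqn: convex}, and it satisfies $g(0)=0$ and $g(\pm\delta N)\leq\delta^2N$. Hence
$$
-\delta|z|\leq-g(-z)\leq g(z)\leq\delta|z|\qquad\text{for $|z|\leq\delta N$.}
$$
As $\delta$ is arbitrary, $u_N(z)\to0$. The bound $u_N(z)\leq\delta|z|$ follows from $u_N\leq g$ if $|z|\leq\delta N$, and from $u_N\leq\delta^2N/2$ otherwise.
\end{proof}

\begin{prop}
\label{prop: poisson}
Assume \eqref{eqn: admissible}. Under $\Ph$, the point process $(H_N(\sigma)-r_N,\ \sigma\in\Sigma_N)$ converges in law to the Poisson process of intensity $\tau\beta_ce^{-\beta_cz}dz$.
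\end{prop}

\begin{proof}
We check the convergence of the Laplace functionals. Let $\phi\geq0$ be continuous with compact support, and set $a_\sigma:=\Eh[1-e^{-\phi(H_N(\sigma)-r_N)}]$. By Lemma \ref{lem: shape}, the mean number of points in $(z,\infty)$ tends to $\tau e^{-\beta_cz}$ for every $z$. So the mean measures converge vaguely, and
$$
\sum_\sigma a_\sigma\to A:=\int_\R(1-e^{-\phi(z)})\,\tau\beta_ce^{-\beta_cz}\,dz\ .
$$
Each energy has a density bounded by $N^{-1/2}$, so $\max_\sigma a_\sigma\to0$. By independence,
\[
\Eh\exp\Big(-\sum_\sigma\phi(H_N(\sigma)-r_N)\Big)=\prod_\sigma(1-a_\sigma)\to e^{-A}\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: extremal}]
The function $T_N$ is continuous and decreases strictly from $2^N$ to $0$. Let $r_N$ be the solution of $T_N(r_N)=1/2$. Inequality \eqref{eqn: markov} at $x=r_N$ gives $\limsup r_N/N\leq E_{\max}$. A union bound gives $\Ph(\max_\sigma H_N(\sigma)\leq r_N)\geq1/2$, so $\liminf r_N/N\geq E_{\max}$ by \eqref{eqn: max}. Thus \eqref{eqn: admissible} holds, and Proposition \ref{prop: poisson} proves the theorem with
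\[
C=\frac{\beta_c}{2},\qquad c_2=\frac{1}{2\beta_c},\qquad c_1=\frac{r_N+c_2\log N}{N}\ .\qedhere
\]
\end{proof}

To obtain a recentering in closed form, it suffices to evaluate $T_N$ at one point. We use the tilted measure of \cite{AK},
\begin{equation}
\label{eqn: tilt}
\mu_{N,t}(\sigma):=\prod_{i=1}^N\frac{e^{th_i\sigma_i}}{2\cosh th_i}=e^{tY_N(\sigma)+Nt^2/2-N\Lambda_N(t)}=e^{-N\Lambda_N(t)}\,\Eh e^{tH_N(\sigma)}\ .
\end{equation}

\begin{prop}
\label{prop: closed}
Let $\beta_N$ be the positive solution of \eqref{eqn: beta c} when the law of $h_1$ is replaced by the empirical law of $h_1,\dots,h_N$. Theorem \ref{thm: extremal} also holds with
$$
c_1=\beta_N+\frac1N\sum_{i=1}^Nh_i\tanh\beta_Nh_i,\qquad c_2=\frac{1}{2\beta_N},\qquad C=\frac{1}{\sqrt{2\pi(1+\psi''(\beta_c))}}\ .
$$
\end{prop}

\begin{proof}
The functions $\psi_N$, $\psi_N'$ and $\psi_N''$ are monotone on $(0,\infty)$. As in \eqref{eqn: LLN}, for almost every $\h$ they converge to the continuous functions $\psi$, $\psi'$ and $\psi''$, and monotonicity makes the convergence locally uniform. Now $\beta_N$ is the zero of the decreasing function $\Lambda_N(t)-t\Lambda_N'(t)$, whose limit $s$ changes sign at $\beta_c$. Hence $\beta_N\to\beta_c$, and
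\begin{equation}
\label{eqn: c1}
c_1=\Lambda_N'(\beta_N)=\Lambda_N(\beta_N)/\beta_N\to E_{\max}\ .
\end{equation}

Write $\mu:=\mu_{N,\beta_N}$, also for the corresponding expectation, and $W_N:=(Y_N-N\psi_N'(\beta_N))/\sqrt N$. For $\lambda\in\R$, Taylor's formula gives
$$
\log\mu(e^{\lambda W_N})=N\Big(\psi_N\big(\beta_N+\tfrac{\lambda}{\sqrt N}\big)-\psi_N(\beta_N)-\tfrac{\lambda}{\sqrt N}\psi_N'(\beta_N)\Big)\to\frac{\lambda^2}{2}\psi''(\beta_c)\ .
$$
So under $\mu$, $W_N$ converges in law to a centered Gaussian $W$ of variance $\psi''(\beta_c)\geq0$.

Let $\varphi$ be the standard Gaussian density and $r_N=c_1N-c_2\log N$. Completing the square and using \eqref{eqn: tilt}, the density of $H_N(\sigma)$ at $x$ is, for any $t>0$,
$$
\frac{e^{N\Lambda_N(t)-tx}}{\sqrt N}\ \mu_{N,t}(\sigma)\ \varphi\Big(\frac{Y_N(\sigma)+Nt-x}{\sqrt N}\Big)\ .
$$
Take $t=\beta_N$ and $x=r_N+z$. By \eqref{eqn: c1}, the first factor is exactly $e^{-\beta_Nz}$. Summing over $\sigma$ and integrating over $z>0$, we find by dominated convergence
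$$
T_N(r_N)=\int_0^\infty e^{-\beta_Nz}\,\mu\Big(\varphi\Big(W_N-\frac{z-c_2\log N}{\sqrt N}\Big)\Big)\,dz\to\frac{\E\varphi(W)}{\beta_c}=\frac{C}{\beta_c}\ .
$$
Proposition \ref{prop: poisson} applies with $\tau=C/\beta_c$.
\end{proof}

\section{The Gibbs measure and the overlap distribution}

We return to the recentering defined by $T_N(r_N)=1/2$. Let $z_1\geq z_2\geq\dots$ be the ordered values of $H_N(\sigma)-r_N$, with $z_j=-\infty$ for $j>2^N$, and let $\eta_1>\eta_2>\dots$ be the points of the limiting Poisson process. For $\beta>\beta_c$ the sum $\sum_je^{\beta\eta_j}$ is almost surely finite, and the Poisson--Dirichlet distribution of parameter $\beta_c/\beta$ is the law of
$$
\xi_j:=\frac{e^{\beta\eta_j}}{\sum_ie^{\beta\eta_i}},\qquad j\geq1\ .
$$
We use the classical identity $\E\sum_j\xi_j^2=1-\beta_c/\beta$, see \cite{Rue}. The two proofs below follow the usual scheme, as in \cite{AK}: discard the low energies, and bound the mean number of pairs with the wrong overlap.

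\begin{proof}[Proof of Theorem \ref{thm: gibbs}]
By Theorem \ref{thm: extremal}, the numbers of points in finitely many bounded intervals converge jointly in law. The same holds for half-lines $(a,\infty)$, since $\Ph(z_1>L)\leq T_N(r_N+L)\to e^{-\beta_cL}/2$ and $L$ is arbitrary. The event $\{z_j\leq a\}$ says that $(a,\infty)$ contains fewer than $j$ points. Hence $(z_1,\dots,z_k)$ converges in law to $(\eta_1,\dots,\eta_k)$ for every $k$.

To control the other points, apply Lemma \ref{lem: shape} with $\delta=(\beta-\beta_c)/2$. For $L>0$ and $N$ large,
$$
\Eh\sum_je^{\beta z_j}1_{\{z_j\leq-L\}}\leq\int_{-\infty}^{-L}\beta e^{\beta z}\,T_N(r_N+z)\,dz\leq\frac{\beta}{\delta}\,e^{-\delta L}\ .
$$
Also $\Ph(z_k>-L)\leq T_N(r_N-L)/k$. Thus, for $\varepsilon>0$,
$$
\limsup_{N\to\infty}\Ph\Big(\sum_{j>k}e^{\beta z_j}>\varepsilon\Big)\leq\frac{e^{\beta_cL}}{2k}+\frac{\beta e^{-\delta L}}{\delta\varepsilon}\ ,
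$$
which vanishes as $k\to\infty$ and then $L\to\infty$. Together with the convergence of the first $k$ coordinates, this shows that $(e^{\beta z_j})_j$ converges in law in $\ell^1$ to $(e^{\beta\eta_j})_j$. The map $w\mapsto w/\|w\|_1$ is continuous on $\ell^1\setminus\{0\}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: overlap}]
By Theorem \ref{thm: gibbs}, $\Eh G_{\beta,N}^{\times2}\{\sigma=\sigma'\}\to\E\sum_j\xi_j^2=1-\beta_c/\beta$. It therefore suffices to show that, for every $\varepsilon>0$, the set
$$
B_N:=\{(\sigma,\sigma'):\ \sigma\neq\sigma',\ |R_N(\sigma,\sigma')-q|>\varepsilon\}
$$
satisfies $\Eh G_{\beta,N}^{\times2}(B_N)\to0$.

Under $\mu_{N,\beta_c}^{\times2}$, the signs $\sigma_i\sigma_i'$ are independent with means $\tanh^2\beta_ch_i$. For almost every $\h$ the average of these means tends to $q$, so Hoeffding's inequality gives $\mu_{N,\beta_c}^{\times2}(B_N)\leq2e^{-N\varepsilon^2/8}$ for $N$ large. On the other hand, by Markov's inequality and \eqref{eqn: tilt}, for fixed $L$ and all $\sigma$,
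$$
\Ph\big(H_N(\sigma)>r_N-L\big)\leq e^{N\Lambda_N(\beta_c)-\beta_c(r_N-L)}\mu_{N,\beta_c}(\sigma)=e^{o(N)}\mu_{N,\beta_c}(\sigma)\ .
$$
Distinct configurations have independent energies. Hence the mean number of pairs in $B_N$ with both energies above $r_N-L$ is at most $e^{o(N)-N\varepsilon^2/8}$, which tends to $0$. Since $z_k$ is tight for fixed $k$, with probability tending to one no pair among the $k$ highest configurations belongs to $B_N$. By Theorem \ref{thm: gibbs},
$$
\limsup_{N\to\infty}\Eh G_{\beta,N}^{\times2}(B_N)\leq2\,\E\sum_{j>k}\xi_j\ ,
$$
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

\end{document}
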